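# Macroscopic fragmentation of repulsive bosons in a hard-wall disk at large particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of $N$ bosons in a hard-wall disk, with Gaussian or softened power-law repulsion, as $N\to\infty$ at fixed coupling. Calculations by Fischer, Lode, and Chatterjee suggested that the degree of fragmentation vanishes universally as $N^{-1/2}$. We prove from the full many-body Hamiltonian that this law fails in large disks. For all radii outside a discrete set, the gas separates into $K$ concentric rings, and exactly $K$ natural orbitals are macroscopically occupied. The number $K$ is independent of the coupling and diverges with the radius. If $m_*$ is the largest ring mass, the degree of fragmentation is asymptotically at least $(1-m_*)/2$. If the ring masses are rationally independent, they are the limiting natural occupations along a set of $N$ of density one.

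## I. Introduction

A Bose gas can be described by one orbital when its one-body density matrix has a single eigenvalue of the order of the particle number $N$ [1]. With several such eigenvalues it is fragmented [2]. For repulsive spinless bosons, rigorous results mostly establish the first alternative. Complete condensation holds in the Gross–Pitaevskii limit [3] and for couplings of order $1/N$ [4]. A proof of condensation for dilute hard spheres in the thermodynamic limit has recently been announced [5].

Fragmentation can be imposed by an external barrier [6]. The closest theorems we know concern double wells whose separation grows with $N$. They show that number fluctuations between the wells are smaller than for independent particles [7,8]. Loss of first-order coherence requires much more, namely fluctuations of about one particle.

Fragmentation caused by the interaction alone, in a single trap, has been found in two-mode models [9] and in multiconfigurational calculations. In particular, Streltsov observed that strong finite-range repulsion splits the density into humps and fragments the state [10]. Fischer, Lode, and Chatterjee [11] computed the degree of fragmentation $\mathcal F$ in a hard-wall disk using two orbitals. They concluded that $\mathcal F$ decreases approximately as $N^{-1/2}$ at fixed coupling, whatever the density and interaction, so that mean-field theory is recovered at large $N$.

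In what follows we determine the large-$N$ behavior in this geometry without truncating the Hilbert space. The gas concentrates on the rings that minimize the classical interaction energy, and each ring condenses into its own orbital. Transferring a particle between rings costs a charging energy of order one, while tunneling becomes negligible. Fragmentation therefore persists whenever there are at least two rings. To our knowledge, this is the first proof of macroscopic ground-state fragmentation for repulsive spinless bosons in a fixed, nonrotating, barrier-free trap.

The main difficulty is to resolve the charging energy against a total energy of order $N^2$. We do so by computing energy differences to accuracy $o(1)$, although the correlation energy itself is known only to be $O(N^{4/5})$.

## II. Model and methods

### A. Setup

The Hamiltonian is
$$H_N=-\frac12\sum_{i=1}^N\nabla_i^2+\sum_{i<j}V(x_i-x_j)\tag{1}$$
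on the disk $B\subset\mathbb R^2$ of radius $a$, with Dirichlet boundary conditions. The interaction is one of
$$V(R)=\frac{g}{2\pi\sigma^2}e^{-R^2/2\sigma^2},\qquad V(R)=\frac{g}{(R^2+\Delta^2)^{s/2}},\quad s=1,2,3,\dots\tag{2}$$
with fixed $g,\sigma,\Delta>0$. The Gaussian and the case $s=2$ are exactly the "contact" and inverse-square interactions of Ref. [11]. The hard wall, approximated there by a high step, is here impenetrable.

Let $\gamma$ be the one-body density matrix of the ground state, with eigenvalues $N_1\ge N_2\ge\dots$ summing to $N$. The degree of fragmentation is $\mathcal F=1-(N_1-N_2)/N$.

### B. Analytical methods

Both potentials are analytic mixtures of Gaussians, so their Fourier transforms $\hat V$ are positive and radially decreasing. Hence
$$D(\nu,\nu')=\iint V(x-y)\,d\nu(x)\,d\nu'(y),\qquad \|\nu\|^2=D(\nu,\nu)$$
define a scalar product and a norm on measures. This norm metrizes weak convergence of probability measures on $\bar B$.

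The transform $\hat V$ is a Gaussian or a multiple of $|k|^{s/2-1}K_{s/2-1}(\Delta|k|)$. Write $|\phi|_q$ for the $C^q$ norm, and let $A$ be the convolution of $(1+|k|^2)\hat V$ with the indicator of the unit disk. Then
$$|V*\nu|_q\le C_q\|\nu\|,\qquad \int A^4\,\hat V^{-3}\,dk<\infty .\tag{3}$$
The first bound holds because $\hat V$ has all moments. The second holds because $A/\hat V$ is at most $Ce^{C|k|}$ for the Gaussian and $C(1+|k|^2)$ for the power laws.

The *equilibrium measure* $\mu$ minimizes $\|\mu\|^2$ among probability measures on $\bar B$. It is unique, radial and independent of $g$. It is characterized by the condition that $U=V*\mu$ satisfies $U\ge c:=\|\mu\|^2$ on $\bar B$, with equality on the support.

Since $U$ is analytic and tends to zero at infinity, the support contains only finitely many radii (compare Ref. [12]):
$$\mu=\sum_{j=1}^K m_j\,\omega_{r_j},\qquad 0\le r_1<\dots<r_K\le a,\qquad m_j>0 .$$
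Here $\omega_r$ is the uniform probability measure on the circle of radius $r$. A point mass at the center counts as a ring. We put $m_*=\max_j m_j$.

We call the radius $a$ *regular* if $r_K=a$, $U'(a)<0$, $U''(r_j)>0$ for $j<K$, and $U>c$ at all other radii in $[0,a]$.

## III. Ring pattern for integrable and nonintegrable interactions

### A. Dependence on the size of the disk

**Theorem 1.** For each interaction in Eq. (2):

(a) The nonregular radii have no accumulation point in $(0,\infty)$.

(b) $K\ge2$ if and only if $V(a)<\|\omega_a\|^2$.

(c) The ring masses satisfy
$$\frac1K\le m_*\le\frac{2\pi\int_0^aV(R)\,R\,dR}{a\int_0^{\pi a}V(R)\,dR}.\tag{4}$$

For $s=2$, condition (b) reads $a>\sqrt2\,\Delta$. For the Gaussian it reads $I_0(a^2/\sigma^2)>e^{a^2/2\sigma^2}$.

The right side of Eq. (4) is $O(1/a)$ for the Gaussian and for $s\ge3$. It is $O(\ln a/a)$ for $s=2$ and $O(1/\ln a)$ for $s=1$. Thus $K\to\infty$ as the disk grows.

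### B. Zeros of the ring potential

The Gaussian case of the next lemma adapts the zero counting used for amplitude-constrained channels [13]. The power-law case uses nodal domains of a harmonic extension, an idea also used in Ref. [14].

**Lemma 1.** Let $U=V*\sum_jm_j\omega_{r_j}$ be any finite sum with $m_j>0$, and let $K^*$ be the number of distinct points $\pm r_j$. For every $c>0$, the even function $U(r)-c$ has at most $2K^*$ real zeros, counted with multiplicity.

*Proof for the Gaussian.* After rescaling,
$$e^{r^2/2}(U-c)=\sum_k\frac{b_k\,r^{2k}}{4^kk!^2},\qquad b_k=\int_0^\infty t^k\,d\lambda,\qquad \lambda=\sum_jm_je^{-r_j^2/2}\delta_{r_j^2}-\frac c2e^{-t/2}dt .$$
Suppose there are more than $2K^*$ zeros. By Descartes' rule of signs for power series, some $K^*+2$ of the $b_k$ then alternate weakly in sign.

Let $K'$ be the number of nonzero $r_j$. From this alternating list choose $2K'+1$ consecutive terms, ending at a nonnegative place and omitting $b_0$ if $r_1=0$. Some nonzero combination $p(t)$ of the corresponding powers $t^k$ has double zeros at all nonzero $r_j^2$.

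By Descartes' rule, $p$ has alternating coefficients and no other positive zero. Take its leading coefficient positive. The signs of the $b_k$ then give $\int p\,d\lambda\ge0$. But $p\ge0$ and $p$ vanishes at every atom of $\lambda$, so $\int p\,d\lambda<0$. This is a contradiction.

*Proof for the power laws.* In $\mathbb R^2\times\mathbb R^s$ the Newtonian kernel is $|\cdot|^{-s}$. Hence $U$ is the restriction to $y=0$ of the Newtonian potential $\Phi(x,y)$ of uniform positive charges on the sets $\{|x|=r_j,\ |y|=\Delta\}$.

By symmetry, regard $\Phi$ as a function on the half-plane $r\in\mathbb R$, $y\ge0$, with $K^*$ sources at $(\pm r_j,\Delta)$. By the maximum principle, each component of $\{\Phi>c\}$ contains a source. By superharmonicity, $\{\Phi<c\}$ has no bounded component. It contains a neighborhood of infinity and is therefore connected.

Near the axis, $\Phi$ is analytic and even in $y$, and solves
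$$\Phi_{rr}+\frac{\Phi_r}{r}+\Phi_{yy}+\frac{s-1}{y}\,\Phi_y=0 .$$
At a zero of $U-c$, the leading homogeneous part of $\Phi-c$ is determined by its values on $y=0$. Its degree therefore equals the order $q$ of the zero. In the polar angle it is a Gegenbauer polynomial, or a Jacobi polynomial if $r=0$, with $q$ simple zeros in $(0,\pi)$.

Open each zero into a half circle of directions. If the total multiplicity is $Z$, the boundary now carries $Z/2$ positive arcs separated by negative arcs. A path in $\{\Phi>c\}$ joining two positive arcs would disconnect $\{\Phi<c\}$. Hence $Z/2\le K^*$. ∎

### C. Proof of Theorem 1

(a) Each support point in $(-a,a)$ is a zero of $U-c$ of even order. If $r_K<a$, these give $2K^*$ zeros, and there is another in $[a,\infty)$. This contradicts Lemma 1. So $r_K=a$, and $2K^*-2$ zeros are accounted for.

Any failure of regularity in $(0,a]$ would add at least four zeros. (A double zero at $a$ forces another zero beyond $a$.) Only two failures remain:

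1. $U(0)=c$ and $U''(0)>0$, with no mass at the center.
2. There is mass at the center, and $U-c$ vanishes there to order exactly four.

By uniqueness, $\mu$ depends continuously on $a$, and so do all derivatives of $U$. Hence the regular radii form an open set.

Suppose nonregular radii accumulate at $a_0$. Nearby radii have one ring near each nonzero $r_j$ and no others, except possibly near the center. At a nearby nonregular radius the center is a zero of $U-c$. A small ring would then give six zeros near the origin, which is impossible. So these radii have the same type and the same $K$ as $a_0$.

For these radii, $\mu/c$ is a critical point of $\frac12\|\sum_j m_j\omega_{r_j}\|^2-\sum_j m_j$, regarded as a function of the masses and of the radii in $(0,a)$. The Hessian is the positive definite form
$$\Big\|\sum_j z_j\omega_{r_j}+\sum_j m_jy_j\,\partial_r\omega_{r_j}\Big\|^2+\sum_j m_jU''(r_j)\,y_j^2 .$$
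The critical points therefore form a unique analytic branch near $a_0$.

On this branch, $U(0)-1$ (type 1) or $U''(0)$ (type 2) has accumulating zeros, so it vanishes identically. All zeros of $U-1$ then keep their orders, and $U\ge1$ on the disk. The branch thus consists of nonregular equilibrium measures.

It follows that the set of accumulation points is open as well as closed. Small radii are regular, because $V*\omega_a$ is then strictly concave on $[0,a]$. So the set is empty.

(b) We have $K=1$ exactly when $\tilde U=V*\omega_a$ satisfies $\tilde U\ge\tilde U(a)=\|\omega_a\|^2$ on $[0,a]$. This requires $\tilde U(0)=V(a)\ge\tilde U(a)$. Conversely, assume this inequality. A point of $(0,a)$ with $\tilde U<\tilde U(a)$ would give six zeros, whereas Lemma 1 allows four.

(c) Since $V$ is positive and decreasing,
$$m_j\|\omega_a\|^2\le m_j\|\omega_{r_j}\|^2\le U(r_j)=c\le\frac1{\pi a^2}\int_BV .$$
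The last step uses the uniform measure as a trial measure. Finally, $\|\omega_a\|^2\ge(\pi a)^{-1}\int_0^{\pi a}V\,dR$. ∎

## IV. Number dependence of fragmentation

### A. Natural occupations at large $N$

**Theorem 2.** Fix an interaction in Eq. (2), any $g>0$, and a regular radius. As $N\to\infty$:

(a) Exactly $K$ natural orbitals are macroscopically occupied:
$$\liminf \frac{N_K}{N}>0,\qquad \sum_{\alpha>K}N_\alpha=o(N).$$

(b) $\limsup N_1/N\le(1+m_*)/2$. Consequently,
$$\liminf\mathcal F\ge\frac{1-m_*}{2}.$$

(c) If $m_1,\dots,m_K$ are linearly independent over the rationals, then along a set of $N$ of density one, $(N_1,\dots,N_K)/N$ converges to the ring masses in decreasing order.

Thus, at regular radii, $\mathcal F\to0$ if and only if $K=1$.

Ref. [11] uses $\sigma=0.25$, $\Delta=0.07$, and radii including $a=5$. For all regular radii near $5$, Eq. (4) gives $m_*<0.26$ for both the Gaussian and $s=2$. There are then at least four fragments, and $\liminf\mathcal F\ge0.37$.

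For an example of (c), take $s=2$ and $t=a^2/\Delta^2$ slightly above $2$. The radius with $t=2$ is of type 1, so $\mu$ consists of the center and the rim. The condition $U(0)=U(a)$ gives
$$\frac{m_1}{m_2}=\frac1t\Big(\frac{1+t}{\sqrt{1+4t}}-1\Big).$$
For all but countably many such $t$ this ratio is irrational, and $\mathcal F\to2m_1$ along a set of density one.

The rest of this section proves Theorem 2.

### B. Prescribed ring populations

Let $d(x)$ be the distance to the support of $\mu$. Regularity gives $U-c\ge c_1d^2$ on $\bar B$, with $c_1>0$.

Fix small, separated cells $\Omega_j=\{x\in B:\ ||x|-r_j|<\ell\}$. Choose $\ell$ so that $U''>0$ on the closed inner cells, $U'<0$ on the closed outer cell, and the annular cells stay away from the origin.

We will vary the populations continuously. Take real numbers $n_j$ and integers $k_j$ with
$$|n_j-Nm_j|\le N^{9/10},\qquad |k_j-n_j|\le1 .\tag{5}$$
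All estimates below are uniform in this window. Confine $k_j$ particles to $\Omega_j$, with Dirichlet conditions, and give each the weight $w_i=n_j/k_j$. Define
$$\mathcal H=-\frac12\sum_iw_i\nabla_i^2+\frac12\|\hat\rho\|^2,\qquad \hat\rho=\sum_iw_i\delta_{x_i}.$$

The ground state $\Psi$ of $\mathcal H$ is positive and unique. It is therefore invariant under rotations and under permutations within a cell. Call its energy $E(\vec k,\vec n)$ and its density $\rho=\langle\hat\rho\rangle$.

For any vector of nonnegative integers with sum $N$, $E(\vec n):=E(\vec n,\vec n)$ is the lowest energy of $H_N+NV(0)/2$ with $n_j$ bosons in $\Omega_j$. The original problem is the variant with the single cell $B$ and $k=n=N$. We call it the *whole-disk problem* and denote its energy by $E_0$.

Let $\rho^0=\sum_jn_ju_j^2$ minimize the convex Hartree functional
$$\frac12\sum_jn_j\int|\nabla u_j|^2+\frac12\|\rho^0\|^2$$
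over normalized orbitals in the cells, and let $E_{\rm H}$ be the minimum. Each $u_j$ is the radial ground state in $\Omega_j$ of $h=-\frac12\nabla^2+W$, where $W=V*\rho^0$. Call its eigenvalue $\epsilon_j(\vec n)$.

Any measure $\tilde\rho$ of mass $n$ satisfies
$$\tfrac12\|\tilde\rho\|^2=\tfrac12\|\tilde\rho-N\mu\|^2+N\!\int(U-c)\,d\tilde\rho+cN\big(n-\tfrac N2\big).\tag{6}$$
Trial orbitals of width $N^{-1/3}$ around the rings therefore give
$$\|\rho^0-N\mu\|\le CN^{9/10},\qquad |W/N-U|_q+|\epsilon_j/N-c|\le C_qN^{-1/10}.\tag{7}$$
The same holds for the whole disk, where also $E_{\rm H}\le cN^2/2+CN^{5/3}$.

Write $\Psi=F\prod_iu(x_i)$, where $u$ is the orbital of the particle's cell. Put $dP=\prod_iu(x_i)^2dx_i$ and $\nu=\hat\rho-\rho^0$. Completing the square gives, for any normalized state,
$$\langle\mathcal H\rangle-E_{\rm H}=T+\tfrac12\langle\|\nu\|^2\rangle,\qquad T=\tfrac12\sum_iw_i\int|\nabla_iF|^2dP .\tag{8}$$

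### C. Density fluctuations

**Lemma 2.** In the ground state:

(a) $T+\langle\|\nu\|^2\rangle\le CN^{4/5}$.

(b) $\int d^{24}\,(\rho+\rho^0)=o(1)$.

(c) Let $\phi$ be smooth on the closed cells, with angular modes $|l|\le L$ for a fixed $L$. Let $\partial$ be the identity or a first derivative. Then
$$\Big\langle\Big|\int\phi\,d\nu\Big|^2\Big\rangle=o(N)|\phi|_{12}^2,\qquad \Big\langle\Big|\int\phi\;\partial(V*\nu)\,d\nu\Big|\Big\rangle=o(N)|\phi|_{12}.$$

Parts (a) and (b) also hold for the whole disk.

*Proof.* (a) Use the Jastrow trial state $F^2=Z^{-1}\exp(-N^{-1/2}\|\nu\|^2)$. Positivity of the relative entropy of $F^2P$ with respect to $P$ gives $\langle\|\nu\|^2\rangle\le N^{1/2}|\ln Z|$. By Eq. (3), $|\nabla_i\ln F|\le CN^{-1/2}\|\nu\|$, so $T\le C\langle\|\nu\|^2\rangle$. It remains to bound $Z$ from below.

Cut the disk into $M\le CN^{1/4}$ pieces of diameter at most $N^{-1/8}$. For a cell with $k$ particles, let $p_\alpha$ be the probabilities of the pieces under $P$. Let $(k_\alpha)$ be the most likely counts, which have probability at least $(k+1)^{-M}$.

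Moving one particle cannot increase this probability, so $p_\alpha k_\beta\le p_\beta(k_\alpha+1)$. Summing over $\beta$ gives $k_\alpha\ge kp_\alpha-1$, and hence $\sum_\alpha|k_\alpha-kp_\alpha|\le2M$.

Condition on an assignment of the particles to the pieces with these counts. The positions remain independent, and $\|\delta_x-\delta_y\|\le C|x-y|$. So the conditional mean of $\|\nu\|^2$ is at most $CM^2+CN^{3/4}$. Jensen's inequality gives $|\ln Z|\le CN^{1/4}\ln N$, which proves (a).

In particular, $\hat\rho/N\to\mu$ in probability, by Eq. (7).

(b) For a Lipschitz function $\chi$, the substitution used in Eq. (8) gives
$$\sum_iw_i\big\langle\chi(x_i)(h_i-\epsilon)\chi(x_i)\big\rangle\le2|\chi|_0^2\,T+\int|\nabla\chi|^2\rho ,\tag{9}$$
where $\epsilon$ is the eigenvalue of the particle's cell.

By Eq. (7), $W-\epsilon\ge\frac12c_1Nd^2$ wherever $d\ge d_0:=CN^{-1/20}$. Take $\chi=(d-d_0)_+^2$. The right side of Eq. (9) is then $o(N)$, because $\rho/N\to\mu$. Thus $\int(d-d_0)_+^6\,\rho=o(1)$.

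Since $Nd_0^{24}\to0$, the claim for $\rho$ follows. For $\rho^0$, repeat the argument with $F=1$.

(c) The Taylor coefficients of $\phi$ of order below $12$ on the rings range over a finite-dimensional space. Every element of this space is attained by a function
$$\tilde\phi(x)=\int_{|p|\le1}b(p)\,e^{ip\cdot x}\,dp\tag{10}$$
with bounded $b$ and the same angular modes. Otherwise a nonzero distribution supported on the rings would have an entire Fourier transform vanishing on the unit disk.

We can therefore arrange $|b|\le C|\phi|_{12}$ and $|\phi-\tilde\phi|\le C|\phi|_{12}\,d^{12}$ on the cells. By (b) and Cauchy–Schwarz, $\int d^{12}\,d(\hat\rho+\rho^0)$ has mean square $o(N)$. Together with (a) and Eq. (3), this controls the contribution of $\phi-\tilde\phi$ to both expressions.

Normalize $|\phi|_{12}=1$. Since $\hat V$ is bounded below on the unit disk, $|\int\tilde\phi\,d\nu|\le C\|\nu\|$. This proves the first estimate.

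For the second, use Cauchy–Schwarz in Fourier space. Then apply Hölder's inequality with Eq. (3) and $|\hat\nu|\le CN$:
$$\Big|\int\tilde\phi\;\partial(V*\nu)\,d\nu\Big|\le C\|\nu\|\Big(\int A\,|\hat\nu|^2\Big)^{1/2}\le C\|\nu\|^{7/4}N^{1/4}.$$
By (a), the mean of the right side is $O(N^{19/20})$. ∎

### D. Response of the rings

Call a ring *mobile* if $0<r_j<a$. Put $\kappa_j=m_j/U''(r_j)$ for mobile rings and $\kappa_j=0$ otherwise. Define the charging matrix $Q$ by
$$Q[\vec z]=\vec z\cdot Q\vec z=\min_{\vec y}\Big\{\|\tau\|^2+\sum_{\rm mobile}\frac{y_j^2}{\kappa_j}\Big\},\qquad \tau=\sum_jz_j\omega_{r_j}+\sum_{\rm mobile}y_j\,\partial_r\omega_{r_j}.$$
It is positive definite. The minimizer satisfies
$$y_j=-\kappa_j(V*\tau)'(r_j),\qquad (Q\vec z)_j=(V*\tau)(r_j).\tag{11}$$
In particular, $Q\vec m=c\,\vec 1$.

**Lemma 3.** Within the window (5):

(a) $\|\rho-\rho^0\|=o(1)$.

(b) $\vec\epsilon(\vec n+\vec z)-\vec\epsilon(\vec n)=Q\vec z+o(1+|\vec z|)$.

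*Proof.* In case (a), let $\delta=\rho-\rho^0$ and $\vec z=0$. In case (b), let $\delta=\rho^0(\vec n+\vec z)-\rho^0(\vec n)$. In both cases put $f=V*\delta$. Below, $q$ is a fixed order of differentiation that may increase from line to line.

*A hypervirial identity* (compare Ref. [15]). Let $\xi(r)$ be a smooth radial vector field on $\Omega_j$ that vanishes on the boundary and is odd if $r_j=0$. Stationarity of the ground-state energy under its flow gives
$$\Big\langle\int\xi\,\partial_r(V*\hat\rho)\,d\hat\rho\Big\rangle=\sum_iw_i\int\Big[\xi'|\nabla_i\Psi|^2+\Big(\frac\xi r-\xi'\Big)\frac{|\partial_{\theta_i}\Psi|^2}{r^2}\Big]-\frac14\int\rho\,\nabla^2\operatorname{div}\xi .$$
By Lemma 2(c), the left side equals $\int\xi W'\rho+\int\xi f'\rho^0+o(N)|\xi|_q$, with $f$ as in case (a).

The angular term is $O(T)|\xi|_q$, because $u_j$ is radial. Inserting $\Psi=F\prod u$ and using $hu_j=\epsilon_ju_j$ gives
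$$\sum_iw_i\int\xi'|\nabla_i\Psi|^2=-2\int\xi'(W-\epsilon_j)\rho+\frac12\int\rho\,\nabla^2\xi'+O\big(T+\sqrt{NT}\big)|\xi|_q .$$

Define
$$\mathcal L\xi=N^{-1}\big[\xi W'+2\xi'(W-\epsilon_j)\big],\qquad \Lambda\xi=\tfrac12\nabla^2\xi'-\tfrac14\nabla^2\operatorname{div}\xi .$$
We have shown that
$$N\int\rho\,\mathcal L\xi+\int\xi f'\rho^0=\int\rho\,\Lambda\xi+o(N)|\xi|_q .$$
The same computation for a Hartree orbital gives exactly $N\int\rho^0\mathcal L\xi=\int\rho^0\Lambda\xi$.

In case (a), subtract these two identities. In case (b), subtract the Hartree identities for $\vec n+\vec z$ and $\vec n$. There the variational principle places $\epsilon_j(\vec n+\vec z)-\epsilon_j(\vec n)$ between the averages of $f$ in the two orbitals, so
$$\epsilon_j(\vec n+\vec z)-\epsilon_j(\vec n)=f(r_j)+o(\|\delta\|).\tag{12}$$
All the densities, divided by $N$, tend to $\mu$. Both cases therefore yield
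$$\int\mathcal L\xi\,d\delta=-m_j\,\xi(r_j)f'(r_j)+o(1+\|\delta\|)\,|\xi|_q .\tag{13}$$

*Inversion.* Let $\mathcal L_0\xi=\xi U'+2\xi'(U-c)$. For a smooth radial function $\phi$, the equation $\mathcal L_0\xi=\phi-\phi(r_j)$ is solved by
$$\xi_\phi(r)=\frac1{\sqrt{U(r)-c}}\int_{r_j}^r\frac{\phi(t)-\phi(r_j)}{2\sqrt{U(t)-c}}\,dt .$$
On an inner cell, $\sqrt{U-c}$ is the modulus of a smooth function with a simple zero. On the outer cell, it is $\sqrt{a-r}$ times a smooth positive function.

Hence $\xi_\phi$ is smooth, with $|\xi_\phi|_q\le C_q|\phi|_{q+2}$. It is odd on a central cell and vanishes at $r=a$ on the outer cell. In every case $m_j\xi_\phi(r_j)=\kappa_j\phi'(r_j)$.

Cut $\xi_\phi$ off near the artificial cell walls. By Lemma 2(b), this changes $\int\mathcal L_0\xi_\phi\,d\delta$ by $o(1)|\phi|_q$. Equation (13) then gives
$$\int_{\Omega_j}\phi\,d\delta=z_j\phi(r_j)-\kappa_j\phi'(r_j)f'(r_j)+\int_{\Omega_j}\phi_1\,d\delta+o(1+\|\delta\|)|\phi|_q ,$$
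where $\phi_1=(\mathcal L_0-\mathcal L)\xi_\phi$.

By Eq. (7), $|\phi_1|_q\le C_qN^{-1/10}|\phi|_{q+3}$. Apply the same formula to $\phi_1$, and iterate eleven times. The last remainder is $O(N^{-11/10}\cdot N)$. Therefore
$$\int\phi\,d\delta=\sum_j\big[z_j\phi(r_j)-\kappa_j\phi'(r_j)f'(r_j)\big]+o(1+|\vec z|+\|\delta\|)\,|\phi|_q .\tag{14}$$

Take $\phi=f$. The terms with $\kappa_j$ are then nonpositive, so Eq. (3) gives $\|\delta\|\le C|\vec z|+o(1)$. This proves (a).

Next take $\phi=V*\partial_r\omega_{r_j}$ and $\phi=V*\omega_{r_j}$. The numbers $y_j=-\kappa_jf'(r_j)$ then satisfy the first of Eqs. (11) up to $o(1+|\vec z|)$, and $f(r_j)=(Q\vec z)_j+o(1+|\vec z|)$. With Eq. (12), this proves (b). ∎

### E. Energy of an added particle

**Lemma 4.** Within the window (5), with $\vec e_j$ the $j$th unit vector:

(a) $\partial E(\vec k,\vec n)/\partial n_j=\epsilon_j(\vec n)+o(1)$.

(b) $E(\vec k+\vec e_j,\vec n)-E(\vec k,\vec n)=o(1)$.

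*Proof.* (a) By the Hellmann–Feynman theorem,
$$n_j\frac{\partial E}{\partial n_j}=\sum_{i\in\Omega_j}w_i\langle h_i\rangle+\int_{\Omega_j}\rho^0\;V*(\rho-\rho^0)+\Big\langle\int_{\Omega_j}V*\nu\;d\nu\Big\rangle .$$
The first term is $n_j\epsilon_j+O(T)$. The other two are $o(N)$ by Lemmas 3(a) and 2(c).

(b) The two problems share $\rho^0$, the orbitals and $E_{\rm H}$, so we compare the right sides of Eq. (8). Write $k=k_j$, and let $\pi$ be the empirical probability measure of the particles in $\Omega_j$.

We remove or add a particle at $y$ and let the others flow along the ring to compensate, in the spirit of backflow [16]. If $r_j>0$, let $\zeta$ be the mean-zero trigonometric polynomial for which $1-\zeta'$ is the Fejér kernel of order $L$ and mean one. If $r_j=0$, let $\zeta=0$. Define
$$\tau_y=\int\big[\delta_x-\delta_y+\zeta(\theta_x-\theta_y)\,\partial_\theta\delta_x\big]\,d\pi(x).$$

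We have $\pi\to\omega_{r_j}$ in probability, and $y$ concentrates on the ring. After integration by parts, $\tau_y$ therefore tends to the Fejér average of $\delta_y$ minus $\delta_y$. Thus $\langle\|\tau_y\|^2\rangle\le\eta_L+o(1)$, where $\eta_L\to0$ as $L\to\infty$.

*Removal.* Start from the ground state $F(y,X)$ with $k+1$ particles in $\Omega_j$. For fixed $y$, map the other angles in this cell by
$$\theta_i\mapsto\theta_i+\zeta(\theta_i-\theta_y)/k .$$
Transport $F(y,\cdot)$ unitarily, with the factor $J^{-1/2}$, where $J=\prod_i\big(1+\zeta'(\theta_i-\theta_y)/k\big)$. Use the results as trial states with $k$ particles, and average over $y$.

The weights and the metric change by factors $1+O(1/N)$, and $\nabla_i\ln J=O(1/N)$. So $T$ increases by at most $C\big(T/N+\sqrt{T/N}+1/N\big)=o(1)$.

By Taylor expansion, $\nu$ becomes $\nu+\tau_y+O(1/N)$ in norm. In the cross term $\langle D(\nu,\tau_y)\rangle$, permutation symmetry lets us average $y$ over $\pi$. The terms $\delta_x-\delta_y$ then cancel. What remains has norm at most
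$$C\sum_{0<|l|\le L}\Big|\int e^{il\theta}d\pi\Big|,$$
whose root mean square is $o(N^{-1/2})$ by Lemma 2(c). So the cross term is $o(1)$, and
$$E(\vec k,\vec n)\le E(\vec k+\vec e_j,\vec n)+\eta_L/2+o(1).$$

*Addition.* Start from the ground state with $k$ particles in $\Omega_j$. Add a particle $y$ in the orbital $u_j$, and transport $F$ by the same map with $-\zeta$ in place of $\zeta$.

The contribution of the old particles to $T$ changes by $o(1)$, as before. The transported function depends on $y$ only through $\theta_y$. By Cauchy–Schwarz, the new particle contributes at most
$$CT/N+C\Big\langle\Big|\int\zeta''(\theta_x-\theta_y)\,d\pi(x)\Big|^2\Big\rangle+C/N^2=o(1).$$

Now $\nu$ becomes $\nu-\tau_y+O(1/N)$. Averaging over $y$ with the weight $u_j^2$ turns $\tau_y$ into $\nu|_{\Omega_j}/n_j$. The cross term is therefore $o(1)$ by Lemma 2(c), and we obtain the reverse inequality. Finally let $L\to\infty$. ∎

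Lemmas 3(b) and 4 give $E(\vec n+\vec e_j)-E(\vec n)=\epsilon_j(\vec n)+\frac12Q_{jj}+o(1)$ for integer $\vec n$. Summing along a shortest lattice path and using Lemma 3(b) again, we arrive at the charging law
$$E(\vec n+\vec z)-E(\vec n)=\vec\epsilon(\vec n)\cdot\vec z+\tfrac12Q[\vec z]+o(1+|\vec z|^2).\tag{15}$$
It holds for all integer vectors $\vec n$ and $\vec n+\vec z$ in the window.

### F. Proof of Theorem 2

From now on, $\Psi$, $\rho$, $h$ and $\epsilon$ refer to the whole-disk problem. Let $\chi$ be a smooth radial cutoff, with values in $[0,1]$, that equals one near the rings and vanishes outside the cells.

*Step 1: only boundedly many populations occur.* By Lemma 2(b), $\Psi\prod_i\chi(x_i)$ differs from $\Psi$ by $o(1)$ in norm. By the localization formula, its energy above $E_0$ is at most $\frac12\int|\nabla\chi|^2\rho=o(1)$.

Since $E(\vec n)\ge E_0$, Markov's inequality gives a sequence $\eta_N\to0$ such that
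$$\Psi=\sum_{\vec n\in S}\Psi_{\vec n}+o(1),\qquad S=\Big\{\vec n:\ \sum_jn_j=N,\ E(\vec n)\le E_0+\eta_N\Big\}.$$
Here $\Psi_{\vec n}$ is the component with $n_j$ particles in $\Omega_j$.

We check that $S$ lies in the window (5). Test $\hat\rho-N\mu$ against a function of the form (10) that equals one on ring $j$ and zero on the others. This gives
$$|n_j-Nm_j|\le C\|\hat\rho-N\mu\|+C\int d\;d\hat\rho .$$
By Eq. (6) and $U-c\ge c_1d^2$, it follows that $E(\vec n)\ge cN^2/2+|\vec n-N\vec m|^2/C$. On the other hand, $E_0\le cN^2/2+CN^{5/3}$. So $|\vec n-N\vec m|\le CN^{5/6}$ on $S$.

Apply Eq. (15) at $\vec n\in S$ with $\vec z=\pm(\vec e_j-\vec e_k)$. This shows that $|\epsilon_j(\vec n)-\epsilon_k(\vec n)|\le C$. Equation (15) then shows that $S$ has bounded diameter.

For large $N$, $S$ also contains no three points $\vec n-\vec z,\ \vec n,\ \vec n+\vec z$ with $\vec z\neq0$. Their second energy difference would be both $Q[\vec z]+o(1)$ and at most $2\eta_N$.

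*Step 2: each ring condenses.* Let $v_j$ be the Dirichlet ground state of $h$ on $\Omega_j$. Its eigenvalue $\epsilon'_j$ is at least $\epsilon$. We claim that the gap above it is at least $1/(2a^2)$. For nonzero angular momentum this follows from the centrifugal term.

For radial states, $\tilde v=\sqrt r\,v_j$ solves
$$\tilde v''=2\Big(W-\frac1{8r^2}-\epsilon'_j\Big)\tilde v .$$
By Eq. (7), the bracket is convex or monotone on the cell for large $N$. So $\tilde v$ increases up to some $r_*$ and decreases afterwards. Cauchy–Schwarz then gives, for any $G$,
$$\int|G-G(r_*)|^2\,\tilde v^2\,dr\le a^2\int|G'|^2\,\tilde v^2\,dr ,$$
which proves the claim.

By Eq. (9), $\operatorname{tr}[\chi(h-\epsilon)\chi\gamma]=o(N)$. Hence only $o(N)$ particles lie outside the span of $v_1,\dots,v_K$, and $\sum_{\alpha>K}N_\alpha=o(N)$.

Let $a_j$ annihilate $v_j$. Up to $o(N)$, the numbers $N_1,\dots,N_K$ are the eigenvalues of $\Gamma_{jk}=\langle a_j\Psi,a_k\Psi\rangle$. Moreover,
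$$\|a_j\Psi_{\vec n}\|^2=Nm_j\|\Psi_{\vec n}\|^2+o(N)\qquad(\vec n\in S).\tag{16}$$

*Step 3: part (a).* Suppose that along a subsequence $\|\sum_kb_ka_k\Psi\|=o(\sqrt N)$ for unit vectors $\vec b$. Choose $j$ with $|b_j|\ge K^{-1/2}$, and let $\Psi_t$ be the component of $\Psi$ with $t$ particles in $\Omega_j$.

The component of $\sum_kb_ka_k\Psi$ with $t-1$ particles in $\Omega_j$ is
$$b_ja_j\Psi_t+\sum_{k\ne j}b_ka_k\Psi_{t-1}.$$
By Eq. (16), this implies $\|\Psi_t\|\le C\|\Psi_{t-1}\|+o(1)$. Only a bounded range of $t$ carries weight, so induction gives $\|\Psi\|=o(1)$. This contradiction shows that $\Gamma\ge N/C$.

*Step 4: part (b).* By Eq. (16), $\Gamma_{jj}=Nm_j+o(N)$. For $j\ne k$,
$$|\Gamma_{jk}|\le N\sqrt{m_jm_k}\,\sum\|\Psi_{\vec n}\|\,\|\Psi_{\vec n+\vec e_k-\vec e_j}\|+o(N),$$
where the sum runs over pairs lying in $S$. By Step 1 these pairs are disjoint, so the sum is at most $1/2$.

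Up to $o(1)$, the entries of $\Gamma/N$ are thus bounded in modulus by those of $\frac12m_j\delta_{jk}+\frac12\sqrt{m_jm_k}$. This matrix has norm at most $(1+m_*)/2$. Finally, $\mathcal F\ge1-N_1/N$.

*Step 5: part (c).* Choose $\vec n_N\in S$. Define a real vector $\vec x_N$, with components summing to $N$, by requiring that $\vec\epsilon(\vec n_N)+Q(\vec x_N-\vec n_N)$ be a multiple of $\vec1$. By Step 1, $\vec x_N-\vec n_N$ is bounded. By Eq. (15), every point of $S$ minimizes $Q[\vec n-\vec x_N]$, up to $o(1)$, among integer vectors with sum $N$.

Put $\vec z=\vec n_{N+1}-\vec n_N$. Lemma 3(b) shows that $Q\vec z$ is a multiple of $\vec1$ up to $O(1)+o(|\vec z|)$. Since $\sum_jz_j=1$ and $Q\vec m=c\vec1$, the vector $\vec z$ is bounded.

Lemma 3(b) now shows that $Q(\vec x_{N+1}-\vec x_N)$ is a multiple of $\vec1$ up to $o(1)$. Hence
$$\vec x_{N+1}-\vec x_N\to\vec m .$$

If the masses are rationally independent, the first $K-1$ components of $\vec x_N$ are equidistributed modulo one. This follows from Weyl's criterion, applied to long blocks of consecutive $N$.

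The points with two closest lattice points form a closed set of measure zero. So $S$ is a single point for a set of $N$ of density one. For these $N$, Step 4 gives $\Gamma_{jk}=Nm_j\delta_{jk}+o(N)$. ∎

## V. Conclusion

For the interactions in Eq. (2), fragmentation in a hard-wall disk survives the limit of large particle number. At every regular radius, the number of condensates equals the number of rings of the classical equilibrium measure. This number is one in small disks and grows without bound with the radius, for short- and long-range interactions alike. The universal $N^{-1/2}$ law proposed in Ref. [11], and the return of a single condensate inferred from it, therefore fail asymptotically for two of the interactions studied there.

The theorem gives no estimate of the particle number at which this regime begins, so it does not conflict with the finite-$N$ data of Ref. [11]. It concerns a Gaussian of fixed width, which at large $N$ no longer mimics a contact interaction.

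We have not treated the discrete set of nonregular radii, the regularizations $g/(R^n+\Delta^n)$ with $n\ne2$, or periodic geometries. We have verified the arithmetic hypothesis of Theorem 2(c) only in the two-ring example. Parts (a) and (b) do not need it.
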